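\documentclass[a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\mathbf F}
\newcommand{\sk}{\mathsf k}
\newcommand{\sd}{\mathsf d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ul}{\underline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Law}{\operatorname{Law}}

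\title{Locally interacting particles in irregular media:\\ propagation of chaos at every interaction range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive density-dependent McKean SDEs with distributional drift from particle systems. The drift of each of $N$ Brownian particles is a distribution of Besov regularity $-\beta>-1/2$, multiplied by a non-linear function $F$ of the empirical density at range $\eps$. We prove propagation of chaos for $N\to\infty$ and $\eps\to0$, whatever the limit $\lam\in[0,\infty]$ of $N\eps^d$. For non-constant $F$, the limit equation is the singular McKean SDE of Issoglio and Russo if and only if $\lam=\infty$. For $0<\lam<\infty$ the function $F$ is replaced by an explicit Poisson average, and for $\lam=0$ the limit is linear. The error bounds are polynomial and hold for arbitrary initial configurations. Their exponent $1-2\beta$ in $\eps$ is optimal.
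\end{abstract}

\tableofcontents

\section{Introduction}

We consider $N$ particles in $\R^d$ which move in a common irregular medium and interact at short range:
\begin{equation}\label{eq:IPS}
dX^i_t=F\big(K_\eps*\mu^N_t(X^i_t)\big)\,b(t,X^i_t)\,dt+dW^i_t,\qquad 1\le i\le N,\quad t\in[0,T].
\end{equation}
Here $W^1,\dots,W^N$ are independent Brownian motions, $\mu^N_t=\frac1N\sum_j\delta_{X^j_t}$, $K_\eps=\eps^{-d}K(\cdot/\eps)$ for a probability density $K$, and $F$ is a bounded non-linear function. The medium $b$ is continuous in time with values in the Besov space $\C^{(-\beta)+}$, $0<\beta<1/2$. It has no point values, so \eqref{eq:IPS} has to be read as a martingale problem.

For a fixed kernel, this system was introduced by Bondi, Issoglio and Russo \cite{BIR}, who proved that it is well-posed and that its empirical measures are tight. We ask what happens when $\eps$ tends to zero as $N$ grows. The natural candidate for the limit is the singular McKean SDE of Issoglio and Russo \cite{IRMK},
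\begin{equation}\label{eq:MK}
dX_t=F(v_t(X_t))\,b(t,X_t)\,dt+dW_t,\qquad v_t\text{ the density of }X_t.
\end{equation}
Its Fokker--Planck equation is
\begin{equation}\label{eq:FP}
\partial_tv=\tfrac12\Delta v-\dv\big(G(v)\,b\big),\qquad v_0=\nu,
\end{equation}
with $G(z)=zF(z)$. To our knowledge, \eqref{eq:MK} has not been derived from a particle system in any scaling.

The difficulty can be read from the typical number of neighbours of a particle,
\[
\lam:=N\eps^d .
\]
Even for independent particles, $K_\eps*\mu^N_t$ fluctuates by $\lam^{-1/2}$ over a distance $\eps$, which contributes $\lam^{-1/2}\eps^{-\beta}$ to its $\beta$-H\"older norm. This norm is what controls the product with $b$. The usual product estimate is therefore of no use unless $N\eps^{d+2\beta}$ is large. Girsanov's theorem does not apply either, because the drifts in \eqref{eq:IPS} and \eqref{eq:MK} differ by a distribution. We shall see that nothing happens at $N\eps^{d+2\beta}\approx1$, and that the true transition is at $N\eps^d\approx1$.

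The question belongs to two lines of research, which we briefly review.
\begin{enumerate}
\item \emph{Particle systems with shrinking range.} Moderate interaction, $\lam\to\infty$, goes back to Oelschl\"ager \cite{Oel}, followed by \cite{MR,JM}, all with regular coefficients. Singular convolution kernels are treated in \cite{ORT}, and bounded measurable density-dependent drifts, with slowly decreasing $\eps$, in \cite{HRZ}. The closest quantitative result is due to Belomestny and Morozova \cite{BM}. There $b$ is a function of linear growth and $K_\eps*\mu^N$ is replaced by a histogram. Using Girsanov's theorem, they obtain an entropy bound which vanishes in the whole moderate regime, and the rate $N^{-1/(d+2)}$, up to logarithms, in total variation. For the porous medium equation the whole moderate regime is reached in \cite{PME}. When $\lam$ is of order one, the problem is a hydrodynamic limit, and fluxes are expected to be averaged over a local equilibrium; see \cite{Var,KL,FLR}.

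\item \emph{Distributional drifts.} We use the martingale problem of \cite{IRMP}. Equation \eqref{eq:MK} is solved in \cite{IRMK} for H\"older initial densities, its non-local version in \cite{BIR2}, and an Euler scheme is studied in \cite{CIP}. For zero-range processes in a Sinai-type medium, \cite{LPSX} derives an equation related to \eqref{eq:FP}, in which the medium is averaged on a macroscopic scale. The averaging is then removed at the level of the PDE in \cite{FHSX}. In \eqref{eq:IPS}, by contrast, the medium is never regularised.
\end{enumerate}

To describe our results, let $\Pi$ be a Poisson process on $\R^d$ of constant intensity $\lam z$, and set
\begin{equation}\label{eq:Flam}
F_\lam(z):=\E F\Big(\frac{K(0)}\lam+\frac1\lam\sum_{y\in\Pi}K(y)\Big),\qquad F_\infty:=F,\qquad G_\lam(z):=zF_\lam(z).
\end{equation}
\begin{enumerate}
\item Let $v$ solve \eqref{eq:FP} with $G=G_\lam$, and let $\ell=\max\{\eps,N^{-1/(d+2-2\beta)}\}$. Theorem \ref{thm:main} gives, for all $N$, all $\eps\le1$, all initial laws and every $\delta>0$,
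\[
\sup_x\E\big|p_{\ell^2}*\mu^N_t(x)-v_t(x)\big|\le Ct^{-\frac{d+1}2}\big(\ell^{1-2\beta-\delta}+\E\W(\mu^N_0,\nu)\big).
\]
Here $p$ is the heat kernel and $\W$ is a Wasserstein distance. The theorem also bounds the law of $k$ particles in total variation. Replacing $F_\lam$ by $F$ adds an error $1/\lam$.

\item If $\eps\to0$ and $N\eps^d\to\lam\in[0,\infty]$, chaos propagates on path space towards \eqref{eq:MK} with $F_\lam$ in place of $F$, where $F_0$ is a constant (Theorem \ref{thm:path}).

\item For every non-constant $F$, the condition $N\eps^d\to\infty$ is necessary and sufficient for \eqref{eq:MK} itself to be the limit (Corollary \ref{cor:iff}). The exponent $1-2\beta$ of $\eps$ cannot be improved (Proposition \ref{pr:opt}).

\item Along the way, \eqref{eq:MK} and \eqref{eq:FP} are shown to be well-posed for every initial probability measure (Theorems \ref{thm:PDE} and \ref{thm:path}).
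\end{enumerate}
The estimates hold for each fixed $b$, so for a random medium they are quenched. They cover, for example, the gradient of a periodic random potential with H\"older exponent larger than $1/2$. We do not treat $\beta\ge1/2$, and hence not white noise, nor the unbounded $F$ allowed in \cite{BIR}. We do not claim that the exponent of $N$ is optimal.

The proof rests on Lemma \ref{lm:smooth}. Let the other particles move freely for a time $r$, and average the coefficient $F(K_\eps*\mu^N)$ over their displacements. The result is regular at scale $\sqrt r$, uniformly in $N$, in $\eps$ and in the configuration. It can thus be multiplied by $b$. Comparing the true motion with the free one on dyadic time intervals then costs $r^{1/2-\beta}$ at scale $r$, which is summable. This gives a quantitative local equilibrium without any entropy estimate. The comparison with free increments is in the spirit of \cite{FP,DR}, and we use the martingale decomposition behind L\^e's stochastic sewing lemma \cite{Le}.

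Section \ref{sc:setting} contains the assumptions and some weighted heat kernel estimates. Section \ref{sc:PDE} deals with \eqref{eq:FP}. Section \ref{sc:avg} studies Gaussian and Poisson averages of the interaction, and Section \ref{sc:unif} deduces uniform estimates for the particles. The main results are proved in Section \ref{sc:main}. Some technical proofs are collected in the Appendices.

\section{Setting: definitions and preliminary estimates}\label{sc:setting}

\subsection{Basic notation and assumptions}

Let $p_t$ be the centred Gaussian density with covariance $t\,\mathrm{Id}$, and $P_tf=p_t*f$. We write $\C^a=B^a_{\infty,\infty}$, $\C^{a+}=\bigcup_{a'>a}\C^{a'}$ and $C_TE=C([0,T];E)$. Membership and convergence in $C_T\C^{a+}$ mean membership and convergence in $C_T\C^{a'}$ for some $a'>a$. The norm of $L^q(\Omega)$, $2\le q<\infty$, is $\|\cdot\|_q$. The total variation norm is the supremum over test functions bounded by $1$. The Wasserstein distance for the cost $1\wedge|x-y|$ is $\W$.

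The following assumptions hold throughout.

\begin{assumption}
$0<\beta<1/2$ and $b\in C_T\C^{(-\beta)+}(\R^d;\R^d)$. We set $\|b\|:=\sup_t\|b_t\|_{\C^{-\beta}}$.
\end{assumption}
\begin{assumption}
$K\in\C^{\beta+}$ is a probability density with finite moments of all orders, and $0<\eps\le1$.
\end{assumption}
\begin{assumption}\label{ass:F}
$F\in C^3([0,\infty))$ and $|F^{(m)}(z)|\le L(1+z)^{-m}$ for $0\le m\le3$.
\end{assumption}

The bounds for $m=0,1$ correspond to the hypotheses of \cite{IRMK}. Examples are $1/(1+z)$, $e^{-z}$, $\arctan z$, and every $C^3$ function which is constant for large $z$.

Constants $C$ may depend on $d,T,\beta,K,L$, on a bound for $\|b\|$ and on auxiliary exponents. Unless stated otherwise, they do not depend on $N$, $\eps$ or the initial data. An estimate containing $\delta$ holds for every small $\delta>0$. Within a proof, a fixed multiple of $\delta$ is again written $\delta$. All time parameters lie in $(0,2T+2]$.

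We use the following result on the rough martingale problem, which gives a meaning to $dX=B(t,X)dt+dW$.

\begin{theorem}[{\cite[Section 4]{IRMP}}]\label{thm:rMP}
For $B\in C_T\C^{(-\beta)+}(\R^n;\R^n)$ and any initial law, the rough martingale problem has a unique solution. If $B\in C_T\C^{0+}$, this is the law of the usual weak solution. If $B^j\to B$ in $C_T\C^{(-\beta)+}$, the corresponding solutions converge weakly.
\end{theorem}

For $x\in(\R^d)^N$ put
\[
a_i(x):=F\Big(\frac1N\sum_{j=1}^NK_\eps(x_i-x_j)\Big).
\]
As in \cite{BIR}, the solution of \eqref{eq:IPS} is the solution of the rough martingale problem in $\R^{dN}$ with drift $(a_i(x)b_t(x_i))_{i\le N}$. We call $b$ \emph{smooth} if $b\in C_T\C^m$ for all $m$. The map $g\mapsto g(x_i)$ is bounded between the Besov spaces on $\R^d$ and $\R^{dN}$, see \cite[Section 3.2]{BIR}. By Theorem \ref{thm:rMP}, for fixed $N$ and $\eps$, the solution of \eqref{eq:IPS} is therefore the weak limit of the solutions in the smooth media $P_{1/n}b$.

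For $\kappa>1$, $R>0$ and $m\le3$ we have the elementary bound
\begin{equation}\label{eq:gauss}
\sup_{|z|\le R\sqrt r}|\nabla^mp_r(x+z)|\le Cr^{-m/2}p_{\kappa r}(x).
\end{equation}
Moreover $p_{\kappa r}=Cr^{-\frac d2(1-\frac1\kappa)}p_r^{1/\kappa}$. So, for $\kappa=\kappa(\delta)$ close to $1$ and every probability measure $\mu$,
\begin{equation}\label{eq:loggrad}
P_{\kappa r}\mu\le Cr^{-\delta}(1+P_r\mu),\qquad |\nabla p_r|*\mu\le Cr^{-\frac12-\delta}(1+P_r\mu).
\end{equation}

\subsection{Weighted H\"older norms and inequalities}

Fix $\gamma\in(\beta,1-\beta)$. A \emph{weight} is a positive continuous function on $\R^d$.

\begin{definition}
Let $\omega$ be a weight and $f$ a function on $\R^d$, possibly random. Then $\|f\|_{\omega,r}$ is the smallest $M$ such that, for all $x,y$,
\[
\|f(x)\|_2\le M\omega(x),\qquad \|f(x)-f(y)\|_2\le M\Big(\frac{|x-y|}{\sqrt r}\Big)^\gamma\big(\omega(x)+\omega(y)\big).
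\]
\end{definition}

The second inequality only needs to be checked for $|x-y|\le\sqrt r$. Clearly
\begin{equation}\label{eq:scale}
\|f\|_{\omega,r}\le\|f\|_{\omega,r'}\le(r'/r)^{\gamma/2}\|f\|_{\omega,r}\qquad\text{for }r\le r'.
\end{equation}

Let $w_t(x)=t^{-d/2}(1+|x|/\sqrt t)^{-d-1}$. This is comparable to the Poisson kernel at height $\sqrt t$, so $w_s*w_t\asymp w_{s+t}$. Also $w_s\asymp w_t$ if $s\asymp t$, and
\begin{equation}\label{eq:w}
p_{\kappa t}\le Cw_t\le Cw_t*p_t,\qquad w_t(x)\le w_t(y)\big(1+|x-y|/\sqrt t\big)^{d+1}.
\end{equation}
A \emph{standard family} of weights is one of
\[
\omega_t=P_{\kappa t}\fm,\qquad \omega_t=w_t*\fm,\qquad \omega_t=1+w_t*\fm,
\]
where $\kappa>1$ and $\fm\ne0$ is a finite positive measure. Constants will not depend on $\fm$. Let $\chi_x$ denote either $w_\tau(x-\cdot)$ or $p_{\kappa\tau}(x-\cdot)$. By \eqref{eq:gauss}, for $m=0,1$,
\begin{equation}\label{eq:kernel}
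\begin{aligned}
\|\nabla^mp_\tau(x-\cdot)\|_{\chi_x,\tau}&\le C\tau^{-m/2},\\
\|\nabla^mp_\tau(x-\cdot)-\nabla^mp_\tau(x'-\cdot)\|_{\chi_x+\chi_{x'},\tau}&\le C\tau^{-m/2}\big(1\wedge|x-x'|/\sqrt\tau\big).
\end{aligned}
\end{equation}
Finally, for $0<s<t$ let
\[
\sk(s,t):=t^{\gamma/2}(t-s)^{-\frac{1+\gamma}2}\big(s\wedge(t-s)\big)^{-\beta/2}.
\]
Since $\beta+\gamma<1$, scaling gives
\begin{equation}\label{eq:intk}
\int_0^t\sk(s,t)s^{-a}ds=Ct^{\frac{1-\beta}2-a}\qquad\text{for }a<1-\beta/2.
\end{equation}
The next two lemmata are proved in Appendix \ref{app:A}.

\begin{lemma}\label{lm:pair}
Let $\|g\|_{\C^{-\beta}}\le1$. Let $\phi$ be deterministic, $f$ possibly random, and $\omega,\chi$ weights. Then
\begin{align}
|\langle g,\phi\rangle|&\le Cr^{-\beta/2}\big(\|\phi\|_{L^1}+\sqrt r\|\nabla\phi\|_{L^1}\big),\label{eq:pair1}\\
\|\langle g,f\phi\rangle\|_2&\le Cr^{-\beta/2}\|f\|_{\omega,r}\|\phi\|_{\chi,r}\int\omega\chi\,dx.\label{eq:pair2}
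\end{align}
For a standard family, vector-valued $g$ and $0<s<t$,
\begin{align}
\|P_{t-s}\dv(fg)\|_{\omega_t,t-s}&\le C(t-s)^{-1/2}\big(s\wedge(t-s)\big)^{-\beta/2}\|f\|_{\omega_s,s},\label{eq:duh0}\\
\|P_{t-s}\dv(fg)\|_{\omega_t,t}&\le C\,\sk(s,t)\|f\|_{\omega_s,s}.\label{eq:duh}
\end{align}
\end{lemma}

\begin{lemma}\label{lm:gron}
Let $a\in\{0,1/2\}$ and $C_0>0$. For $\Lambda$ large, the operator $\mathcal Kf(t)=C_0\int_0^t\sk(s,t)s^{-\delta}f(s)ds$ has norm at most $1/2$ for the norm $\sup_{t\le T}t^ae^{-\Lambda t}|f(t)|$. In particular, if $t^af(t)$ is bounded and $0\le f\le Mt^{-a}+\mathcal Kf$, then $f\le CMt^{-a}$.
\end{lemma}

\section{Analytical results on the singular Fokker--Planck equation}\label{sc:PDE}

We shall start \eqref{eq:FP} from the empirical measure $\mu^N_0$, so we need a theory for measure data. Call $G\in C^2([0,\infty))$ \emph{admissible} if
\[
G(0)=0,\qquad |G'(z)|+(1+z)|G''(z)|\le L'.
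\]
Constants may depend on $L'$. We set $\sd(G,\tilde G):=\sup_z(1+z)^{-1/d}|G'(z)-\tilde G'(z)|$.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:FP} is a measurable family $(v_t)_{0<t\le T}$ of non-negative functions such that $\sup_t\|v_t\|_{1+w_t*\nu,t}<\infty$ for some $\gamma\in(\beta,1-\beta)$, and
\begin{equation}\label{eq:mild}
v_t=P_t\nu-\int_0^tP_{t-s}\dv\big(G(v_s)b_s\big)ds.
\end{equation}
\end{definition}

This class contains the non-negative solutions in $C_T\C^{\beta+}$ considered in \cite{IRMK}.

\begin{theorem}\label{thm:PDE}
Let $G$ be admissible and $\nu$ a probability measure. Then \eqref{eq:FP} has a unique solution. Each $v_t$ is a probability density, and the following hold for every $\gamma\in(\beta,1-\beta)$.
\begin{itemize}
\item[(i)] $\|v_t\|_{P_{\kappa t}\nu,t}\le C$ for every $\kappa>1$.
\item[(ii)] $\|G(f)-G(v_t)\|_{\omega,t}\le Ct^{-\delta}\|f-v_t\|_{\omega,t}$ for every weight $\omega$ and every, possibly random, $f\ge0$.
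\item[(iii)] If $\tilde v$ is the solution with data $\tilde\nu,\tilde b,\tilde G$, then
\[
\|v_t-\tilde v_t\|_{L^1}+t^{d/2}\|v_t-\tilde v_t\|_\infty\le Ct^{-1/2}\big(\W(\nu,\tilde\nu)+\|b-\tilde b\|+\sd(G,\tilde G)\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Extend $G$ by $G(z)=G'(0)z$ for $z<0$. Note that $\|G(f)\|_{\omega,t}\le L'\|f\|_{\omega,t}$.

\emph{Step 1: smooth $b$.} The Picard iterates for \eqref{eq:mild}, started from $P_t\nu$, converge in $L^1$ uniformly in $t$, because $\|\nabla p_t\|_{L^1}\le Ct^{-1/2}$. By \eqref{eq:kernel}, \eqref{eq:duh} and Lemma \ref{lm:gron}, they satisfy (i) with a common constant. Hence so does their limit $v$. It solves the linear mild equation with the bounded drift $bG(v)/v$. That equation has only one solution bounded in total variation, given by the marginals of the associated SDE. So $v_t$ is a probability density.

\emph{Step 2: a solution satisfying (i) satisfies (ii).} By \eqref{eq:duh} and \eqref{eq:intk},
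\begin{equation}\label{eq:close}
|v_t-P_t\nu|\le Ct^{\frac{1-\beta}2}P_{\kappa t}\nu.
\end{equation}
With \eqref{eq:loggrad} this gives $P_{\kappa t}\nu\le Ct^{-\delta}(1+v_t)+Ct^{\frac{1-\beta}2-\delta}P_{\kappa t}\nu$. For small $t$ we absorb the last term, and for the other $t$ the function $P_{\kappa t}\nu$ is bounded. Thus $P_{\kappa t}\nu\le Ct^{-\delta}(1+v_t)$, and (i) yields
\begin{equation}\label{eq:loghol}
\frac{|v_t(x)-v_t(y)|}{1+v_t(x)\vee v_t(y)}\le Ct^{-\delta}\Big(\frac{|x-y|}{\sqrt t}\Big)^\gamma.
\end{equation}
For $e\in\R$ and $z\ge0$ let $R_e(z)=G(z+e)-G(z)$. Then $|R_e|\le L'|e|$ and $|R_e'(z)|\le4L'|e|/(1+z)$. For the latter, use the bound on $G''$ if $|e|\le(1+z)/2$, and the bound on $G'$ otherwise. Since $1\wedge\log a\le2(1-1/a)$ for $a\ge1$, it follows that
\[
|R_e(z)-R_{e'}(z')|\le L'|e-e'|+C|e|\,\frac{|z-z'|}{1+z\vee z'}.
\]
Take for $z,z'$ the values of $v_t$ at $x,y$, and for $e,e'$ those of $f-v_t$. Then \eqref{eq:loghol} gives (ii).

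\emph{Step 3: two solutions satisfying (i) satisfy (iii).} Let $\pi$ be an optimal coupling for $\W(\nu,\tilde\nu)$, and let $\eta>\|b-\tilde b\|+\sd(G,\tilde G)$. Let $\fm$ be the sum of $\eta(\nu+\tilde\nu)$ and of the two marginals of $(1\wedge|x-y|)\pi(dx,dy)$. Put $\omega_t=w_t*\fm$. Integrating \eqref{eq:kernel} against $\pi$ gives $\|P_t(\nu-\tilde\nu)\|_{\omega_t,t}\le Ct^{-1/2}$. Write
\[
G(v)b-\tilde G(\tilde v)\tilde b=\big(G(v)-G(\tilde v)\big)\tilde b+G(v)(b-\tilde b)+(G-\tilde G)(\tilde v)\,\tilde b.
\]
By (i), the $\|\cdot\|_{\omega_s,s}$-norms of $v_s$ and $\tilde v_s$ are at most $C/\eta$. Also $\tilde v_s\le Cs^{-d/2}$, so $G-\tilde G$ is $C\eta s^{-1/2}$-Lipschitz on $[0,\sup\tilde v_s]$. We apply \eqref{eq:duh} to the three terms, using (ii) for the first. Lemma \ref{lm:gron} with $a=1/2$ then gives
\begin{equation}\label{eq:stab}
\|v_t-\tilde v_t\|_{\omega_t,t}\le Ct^{-1/2}.
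\end{equation}
The mass of $\fm$ is $2\W(\nu,\tilde\nu)+2\eta$, so (iii) follows.

\emph{Step 4: general $b$.} Let $v^n$ be the solution of Step 1 for $b^n=P_{1/n}b$. By \eqref{eq:stab},
\[
\|v^n_t-v^{n'}_t\|_{w_t*\nu,t}\le Ct^{-1/2}\|b^n-b^{n'}\|.
\]
The limit $v$ consists of probability densities and satisfies (i). It solves \eqref{eq:mild}, by \eqref{eq:duh} and (ii) for $v^n$. Steps 2 and 3 apply to it. If $\tilde v$ is any solution with the same data, then (ii), \eqref{eq:duh} and Lemma \ref{lm:gron}, with $\omega_t=1+w_t*\nu$ and $M=0$, give $\tilde v=v$.
\end{proof}

\begin{remark}\label{rm:time}
Fix $s_0>0$. For $t\ge s_0$ the weight $1+w_t*\nu$ is comparable to $1$. So \eqref{eq:mild}, \eqref{eq:duh0} and \eqref{eq:scale} give
\begin{equation}\label{eq:time}
\|v_t-P_\sigma v_{t-\sigma}\|_{1,\sigma}\le C_{s_0}\sigma^{\frac{1-\beta}2},\qquad s_0\le t-\sigma<t\le T.
\end{equation}
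By (i) and interpolation, $v\in C([s_0,T];\C^\gamma)$ for every $\gamma<1-\beta$.
\end{remark}

\section{Averaging the interaction}\label{sc:avg}

\subsection{Gaussian averages}

Let $c\ge0$, let $(u_j)$ be a summable family of non-negative numbers, and let $S=c+\sum_ju_j$. For $j\ne k$ define
\[
D_j=F(S)-F(S-u_j),\qquad D_{jk}=F(S)-F(S-u_j)-F(S-u_k)+F(S-u_j-u_k).
\]

\begin{lemma}\label{lm:diff}
We have $|D_j|\le Lu_j$, $|D_{jk}|\le Lu_ju_k$ and $\sum_j|D_j|+\sum_{j\ne k}|D_{jk}|\le C$.
\end{lemma}

\begin{proof}
The first two bounds are clear. Call $j$ large if $u_j>S/4$. There are at most three large indices, and each has $|D_j|\le2L$. The other indices satisfy $|D_j|\le Lu_j/(1+3S/4)$. This bounds $\sum_j|D_j|$.

If neither $j$ nor $k$ is large, then $|D_{jk}|\le Lu_ju_k(1+S/2)^{-2}$, and these terms add up to at most $4L$. For fixed $j$, $D_{jk}$ is the difference of the quantities $D_k$ computed with and without $u_j$. Hence $\sum_{k\ne j}|D_{jk}|\le C$, which takes care of the large indices.
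\end{proof}

Let $\xi_j$ be independent standard Gaussian vectors. For $y\in\R^d$ and $x\in(\R^d)^N$ set
\[
\alpha_{i,r}(y,x):=\E F\Big(\frac1NK_\eps(0)+\frac1N\sum_{j\ne i}K_\eps(y-x_j-\sqrt r\,\xi_j)\Big).
\]
For $z\in(\R^d)^N$, write $\partial_z=\sum_jz_j\cdot\nabla_{x_j}$ and $|z|_q=(\frac1N\sum_j|z_j|^q)^{1/q}$.

\begin{lemma}\label{lm:smooth}
The function $\alpha=\alpha_{i,r}$ is smooth and bounded by $L$. For every $q\ge2$,
\[
|\nabla_y\alpha|\le Cr^{-\frac12-\frac dq},\qquad |\partial_z\alpha|+\sqrt r\,|\nabla_y\partial_z\alpha|\le Cr^{-\frac12-\frac dq}|z|_q .
\]
\end{lemma}

\begin{proof}
The function $\alpha$ is the Gaussian convolution of a bounded function of $(x_j-y)_{j\ne i}$. So it is smooth, and $e\cdot\nabla_y=-\partial_{(e,\dots,e)}$ for $e\in\R^d$. We use Lemma \ref{lm:diff} with $c=K_\eps(0)/N$ and $u_j=\frac1NK_\eps(y-x_j-\sqrt r\xi_j)$, $j\ne i$. Since $\int K_\eps=1$,
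\begin{equation}\label{eq:uj}
\E\big[u_j(1+|\xi_j|)^{2q}\big]\le\frac1N\sup_{a\in\R^d}\big(1+|a|/\sqrt r\big)^{2q}p_r(a)\le\frac C{Nr^{d/2}}.
\end{equation}
Differentiate the Gaussian density. As $F(S-u_j)$ is independent of $\xi_j$, we get
\[
\sqrt r\,\partial_z\alpha=\sum_j\E[F(S)\,\xi_j\cdot z_j]=\sum_j\E[D_j\,\xi_j\cdot z_j].
\]
H\"older's inequality with the weights $|D_j|$ bounds this by
\[
\Big(\E\sum_j|D_j|\Big)^{1-\frac1q}\Big(L\sum_j\E\big[u_j|\xi_j|^q\big]|z_j|^q\Big)^{\frac1q}\le Cr^{-\frac d{2q}}|z|_q .
\]
In the same way,
\[
r\,\partial_z\partial_{z'}\alpha=\sum_{j\ne k}\E\big[D_{jk}(\xi_j\cdot z_j)(\xi_k\cdot z'_k)\big]+\sum_j\E\big[D_j\big((\xi_j\cdot z_j)(\xi_j\cdot z_j')-z_j\cdot z_j'\big)\big].
\]
Take $z'=(e,\dots,e)$ with $|e|=1$. The second sum is bounded as before. For the first we use H\"older's inequality with the weights $|D_{jk}|\le Lu_ju_k$, the independence of $\xi_j$ and $\xi_k$, and \eqref{eq:uj}. This gives $Cr^{-d/q}|z|_q$.
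\end{proof}

\subsection{Poisson averages and the effective non-linearity}

Let $0<\lam<\infty$ and $u(z)=K(z)/\lam$. For bounded measurable $f\ge0$, let $\Pi_f$ be a Poisson process of intensity $\lam f(z)dz$, and set
\[
S_f=u(0)+\sum_{z\in\Pi_f}u(z),\qquad \bF(f)=\E F(S_f),\qquad H_f(z)=\lam\,\E\big[F(S_f+u(z))-F(S_f)\big].
\]
On constant functions, $\bF$ coincides with $F_\lam$.

The function $H_f$ is the derivative of $\bF$, in the sense that
\begin{equation}\label{eq:pert}
\Big|\bF(f')-\bF(f)-\int H_f\,(f'-f)\Big|\le C\Big(\int K|f'-f|\Big)^2 .
\end{equation}
Indeed, if $f'\ge f$, add to $\Pi_f$ an independent Poisson process of intensity $\lam(f'-f)$ and take expectations in
\[
\Big|F\Big(S+\sum_ju_j\Big)-F(S)-\sum_j\big(F(S+u_j)-F(S)\big)\Big|\le L\sum_{j<k}u_ju_k .
\]
In general, compare both functions with $f\wedge f'$, and use $|H_f-H_{f\wedge f'}|\le LK\int K|f-f'|$. The Mecke formula \cite[Chapter 4]{LP} gives $\int|H_f|f\le\E\sum_j|D_j|$, where $(u_j)=(u(z))_{z\in\Pi_f}$. So, by Lemma \ref{lm:diff},
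\begin{equation}\label{eq:H}
|H_f|\le LK,\qquad \int|H_f|(1+f)\le C.
\end{equation}

\begin{proposition}\label{pr:eff}
\begin{itemize}
\item[(i)] $|F_\lam^{(m)}(z)|\le C(1+z)^{-m}$ for $m\le2$. Hence the $G_\lam$ are admissible, uniformly in $\lam$.
\item[(ii)] $\sd(G_\lam,G_\infty)\le C/\lam$.
\item[(iii)] Let $\lam_n\to\lam\in[0,\infty]$. If $\lam=0$, assume that $F(K(0)/\lam_n)$ converges, and let $F_0$ be the constant function equal to the limit and $G_0(z)=zF_0$. Then $F_{\lam_n}\to F_\lam$ locally uniformly and $\sd(G_{\lam_n},G_\lam)\to0$.
\item[(iv)] If $F$ is not constant, then $F_\lam\ne F$ for every $\lam<\infty$.
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{app:B}. We now compare the two kinds of averages, with $\lam=N\eps^d$.

\begin{lemma}\label{lm:poisson}
Let $x\in(\R^d)^N$, $\rho=\frac1N\sum_jp_r(\cdot-x_j)$ and $\hat\alpha(y)=\bF(\rho(y-\eps\,\cdot))$. For $q\ge2$ and $0\le\theta\le1$ let
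\[
\Theta_\theta(y)=\Big(\int K(z)(1+|z|)^q\,|\nabla\log(1+\rho)|^q(y-\theta\eps z)\,dz\Big)^{1/q}.
\]
Then $\Theta_\theta\le Cr^{-\frac12-\delta}$, and
\begin{gather}
|\alpha_{i,r}(y,x)-\hat\alpha(y)|\le\frac C{Nr^{d/2}},\label{eq:P1}\\
|\nabla\hat\alpha(y)|\le Cr^{-\frac dq}\Theta_1(y),\qquad |\hat\alpha(y)-F_\lam(\rho(y))|\le C\eps\,r^{-\frac dq}\int_0^1\Theta_\theta(y)d\theta.\label{eq:P2}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\Theta_\theta$ follows from \eqref{eq:loggrad}.

For \eqref{eq:P1} we interpolate between a binomial and a Poisson sample. The points $\zeta_j=(y-x_j-\sqrt r\xi_j)/\eps$, $1\le j\le N$, are independent, and their densities add up to $\lam\rho(y-\eps\,\cdot)$. Put $u_j=u(\zeta_j)$, so that $\E u_j\le(Nr^{d/2})^{-1}$. Let
\[
S^\theta=u(0)+\sum_j\eta_ju_j+\sum_j\sum_{l\le n_j}u_{j,l}.
\]
Here $\eta_j$ is Bernoulli with mean $1-\theta$, $n_j$ is Poisson with mean $\theta$, the $u_{j,l}$ are copies of $u_j$, and all variables are independent. Then $\E F(S^1)=\hat\alpha(y)$ and $|\E F(S^0)-\alpha_{i,r}(y,x)|\le L\E u_i$. With a further independent copy $u_j'$ of $u_j$,
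\[
\frac d{d\theta}\E F(S^\theta)=\sum_j\E\big[F(S^\theta+u_j')-F(S^\theta)-F(S^\theta-\eta_ju_j+u_j')+F(S^\theta-\eta_ju_j)\big].
\]
By the bound on $F''$, the modulus of the right-hand side is at most
\[
L\max_j\E u_j\cdot\E\sum_j\Big(\frac1{1+S^\theta-\eta_ju_j}-\frac1{1+S^\theta}\Big).
\]
The last sum is bounded, by Lemma \ref{lm:diff} for the function $1/(1+z)$. This proves \eqref{eq:P1}.

For \eqref{eq:P2}, let $f_\theta=\rho(y-\theta\eps\,\cdot)$. By \eqref{eq:pert},
\begin{align*}
\nabla\hat\alpha(y)&=\int H_{f_1}(z)\nabla\rho(y-\eps z)dz,\\
\hat\alpha(y)-F_\lam(\rho(y))&=-\eps\int_0^1\!\!\int H_{f_\theta}(z)\,z\cdot\nabla\rho(y-\theta\eps z)\,dz\,d\theta.
\end{align*}
Write $\nabla\rho=(1+\rho)\nabla\log(1+\rho)$ and apply H\"older's inequality for the measure $|H_{f_\theta}|(1+f_\theta)dz$. By \eqref{eq:H}, its mass is at most $C$ and its density is at most $Cr^{-d/2}K$.
\end{proof}

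\section{Uniform estimates for the particle system}\label{sc:unif}

In this section $b$ is smooth, but constants depend on it only through $\|b\|$. We write $X^i=X^i_0+W^i+A^i$, where $A^i_t=\int_0^ta_i(X_s)b_s(X^i_s)ds$, and $\mu_t=\mu_t^N$. The conditional expectation given the past up to time $s$ is $\E_s$, and $\|\cdot\|_{q|s}=(\E_s|\cdot|^q)^{1/q}$. The heat semigroup on $(\R^d)^N$ is $\bP_r$.

\subsection{Comparison with the free motion}

We first recall the decomposition underlying the stochastic sewing lemma \cite{Le}.

\begin{lemma}\label{lm:sew}
Let $(y_r)$ be bounded and progressively measurable, and $Y_{a,c}=\int_a^cy_rdr$. Let $\mathcal D_n$ be the partition of $[s,t]$ into $2^n$ equal intervals. Then
\[
\|Y_{s,t}\|_q\le C_q\sum_{n\ge0}\Big(\sum_{[a,c]\in\mathcal D_n}\|\E_aY_{a,c}\|_q^2\Big)^{1/2},
\]
and the same holds with $\|\cdot\|_{q|s}$ on both sides.
\end{lemma}

\begin{proof}
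Let $\Sigma_n=\sum_{\mathcal D_n}\E_aY_{a,c}$. Then $Y_{s,t}-\Sigma_n$ is a sum of $2^n$ martingale differences of size $O(2^{-n})$, so it tends to zero. Moreover $\Sigma_{n+1}-\Sigma_n=\sum_{\mathcal D_n}(\E_eY_{e,c}-\E_aY_{e,c})$, where $e=(a+c)/2$. These are again martingale differences. Apply the inequalities of Burkholder and Minkowski.
\end{proof}

\begin{proposition}\label{pr:free}
Let $0\le s<t\le T$ and $r=t-s$.
\begin{itemize}
\item[(i)] $\|A^i_t-A^i_s\|_{q|s}\le Cr^{1-\frac\beta2-\delta}$ for every $q\ge2$.
\item[(ii)] Let $g$ be bounded and continuous with $\|g\|_{\C^{-\beta}}\le1$. Let $\phi\in C^1_b$, and let $\chi$ be a weight such that
\[
|\phi|+\sqrt r|\nabla\phi|\le\chi,\qquad \chi(y)\le\chi(y')\big(1+2|y-y'|/\sqrt r\big)^{d+1}.
\]
Then $I:=\langle g,\phi\,\alpha_{i,r}(\cdot,X_s)\,p_r(\cdot-X^i_s)\rangle$ satisfies
\[
|I|\le Cr^{-\frac\beta2-\delta}\chi(X^i_s),\qquad \big|\E_s[a_i(X_t)(g\phi)(X^i_t)]-I\big|\le Cr^{\frac12-\beta-\delta}\chi(X^i_s).
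\]
The same holds with both $a_i$ and $\alpha_{i,r}$ replaced by $1$.
\item[(iii)] If $\Phi$ is continuous, $|\Phi|\le1$, and $\Phi$ depends only on $x_1,\dots,x_k$, then
\[
|\E_s\Phi(X_t)-\bP_r\Phi(X_s)|\le Ckr^{\frac{1-\beta}2-\delta}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $r_n=2^{-n}r$, $\Delta_n=A_{t-r_n}-A_{t-2r_n}$ and $Y_n=X_{t-r_n}-\Delta_n$. The vector $Y_n$ is $X_{t-2r_n}$ plus a Brownian increment. So $\E_s\bP_{r_n}\Phi(Y_n)=\E_s\bP_{2r_n}\Phi(X_{t-2r_n})$ for every bounded continuous $\Phi$. Telescoping gives
\begin{equation}\label{eq:tele}
\E_s\Phi(X_t)-\bP_r\Phi(X_s)=\sum_{n\ge1}\E_s\big[\bP_{r_n}\Phi(Y_n+\Delta_n)-\bP_{r_n}\Phi(Y_n)\big].
\end{equation}
For $\Phi(x)=a_i(x)(g\phi)(x_i)$ as in (ii), we have $\bP_\sigma\Phi(x)=\langle g,\phi\,\alpha_{i,\sigma}(\cdot,x)p_\sigma(\cdot-x_i)\rangle$. We may assume that $q\ge d/\delta$. By \eqref{eq:pair1} and Lemma \ref{lm:smooth}, for $\sigma\le r$,
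\begin{equation}\label{eq:PPhi}
|\bP_\sigma\Phi(x)|\le C\sigma^{-\frac\beta2-\delta}\chi(x_i),\qquad |\partial_z\bP_\sigma\Phi(x)|\le C\sigma^{-\frac{1+\beta}2-\delta}\big(|z_i|+|z|_q\big)\chi(x_i).
\end{equation}
This is also true if $a_i$ and $\alpha_{i,\sigma}$ are replaced by $1$.

(i) Let $2\delta<\frac12-\beta$ and $\theta=1-\frac\beta2-\delta$. Let $\Gamma(\tau)$ be the smallest constant such that $\|A^i_t-A^i_s\|_{q|s}\le\Gamma(\tau)(t-s)^\theta$ a.s., for all $i$ and all $t-s\le\tau$. It is finite because $b$ is bounded. For $r\le\tau$ we have $\E_s(|\Delta_n^i|+|\Delta_n|_q)\le2\Gamma(\tau)r_n^\theta$. Apply \eqref{eq:tele} and \eqref{eq:PPhi} to the components of $b_t$, with $\phi=\chi=1$:
\[
\big|\E_s[a_i(X_t)b_t(X^i_t)]\big|\le Cr^{-\frac\beta2-\delta}+C\Gamma(\tau)\sum_{n\ge1}r_n^{\frac12-\beta-2\delta}.
\]
The series converges because $\beta<1/2$. Integrating in time,
\[
|\E_s(A^i_t-A^i_s)|\le C(t-s)^\theta\big(1+\Gamma(\tau)\tau^{\frac{1-\beta}2-\delta}\big),\qquad t-s\le\tau.
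\]
As $\theta>1/2$, Lemma \ref{lm:sew} gives $\Gamma(\tau)\le C(1+\Gamma(\tau)\tau^{\frac{1-\beta}2-\delta})$. Hence $\Gamma(\tau)\le2C$ for a small $\tau$ independent of $N$ and $\eps$. Longer intervals are cut into pieces of length at most $\tau$.

(ii) The bound on $I$ is in \eqref{eq:PPhi}. On the segment from $Y^i_n$ to $Y^i_n+\Delta^i_n$ we have
\[
\chi\le\chi(X^i_s)\Big(1+\frac{2|X^i_{t-r_n}-X^i_s|+2|\Delta_n^i|}{\sqrt r}\Big)^{d+1}.
\]
By (i), the last factor is bounded in $\|\cdot\|_{2|s}$. By \eqref{eq:PPhi}, (i) and the Cauchy--Schwarz inequality, the $n$-th term of \eqref{eq:tele} is at most $Cr_n^{\frac12-\beta-2\delta}\chi(X^i_s)$.

(iii) Use \eqref{eq:tele}, (i) and $|\partial_z\bP_\sigma\Phi|\le\sigma^{-1/2}\sum_{i\le k}|z_i|$.
\end{proof}

\subsection{The smoothed empirical density}

\begin{notation}
We set $\ell=\max\{\eps,N^{-1/(d+2-2\beta)}\}$ and $h=\ell^2$. Thus
\begin{equation}\label{eq:h}
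\eps\le\sqrt h\le1,\qquad (N\tau^{d/2})^{-1}\le h^{1-\beta}\quad\text{for }\tau\ge h.
\end{equation}
\end{notation}

\begin{lemma}\label{lm:step}
Let $\tau\ge h$, $0<r\le2\tau$, $s+r\le T$, $q\ge2$ and $m\in\{0,1\}$. Then, for every $x$,
\[
\big\|\nabla^m(P_\tau\mu_{s+r}-P_{\tau+r}\mu_s)(x)\big\|_{q|s}\le C\tau^{-\frac m2}\Big(\frac r\tau\Big)^{\frac12}(r\vee h)^{\frac{1-\beta}2-\delta}\big(1+P_{\tau+r}\mu_s(x)\big).
\]
\end{lemma}

\begin{proof}
We work conditionally on the past up to time $s$. Let $\tilde\mu$ be the empirical measure of the points $Y^i=X^i_s+W^i_{s+r}-W^i_s$. By \eqref{eq:h}, $P_\tau\tilde\mu(x)$ is a sum of independent variables with values in $[0,1]$. Its mean is $P_{\tau+r}\mu_s(x)$, so Rosenthal's inequality gives
\begin{equation}\label{eq:ros}
\|1+P_\tau\tilde\mu(x)\|_{q|s}\le C\big(1+P_{\tau+r}\mu_s(x)\big).
\end{equation}

First we compare $P_\tau\tilde\mu$ with its mean. A smooth function $f$ of a standard Gaussian vector satisfies $\|f-\E f\|_q\le C_q\||\nabla f|\|_q$, in any dimension \cite{Pis}. For $f=\nabla^mP_\tau\tilde\mu(x)$, the squared gradient is
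\[
\frac r{N^2}\sum_i|\nabla^{m+1}p_\tau(x-Y^i)|^2\le\frac{Cr\tau^{-m-1}}{N\tau^{d/2}}P_\tau\tilde\mu(x)\le Cr\tau^{-m-1}h^{1-\beta}P_\tau\tilde\mu(x).
\]
By \eqref{eq:ros}, $\nabla^m(P_\tau\tilde\mu-P_{\tau+r}\mu_s)(x)$ obeys the stated bound.

Next we compare $\mu_{s+r}$ with $\tilde\mu$. Let $\Delta^i=A^i_{s+r}-A^i_s$ and $\eta=r^{1-\frac\beta2-2\delta}$, so that $\eta\le C\sqrt\tau$. Use \eqref{eq:gauss} and \eqref{eq:loggrad} for the particles with $|\Delta^i|\le\eta$, and the trivial bound for the others:
\[
|\nabla^mP_\tau(\mu_{s+r}-\tilde\mu)(x)|\le C\eta\,\tau^{-\frac{m+1}2-\delta}\big(1+P_\tau\tilde\mu(x)\big)+\frac{C\tau^{-\frac{m+d}2}}N\sum_i1_{\{|\Delta^i|>\eta\}}.
\]
The first term is handled by \eqref{eq:ros} and $\tau^{-\delta}\le Cr^{-\delta}$. By Proposition \ref{pr:free}(i) with high moments, each indicator has $\|\cdot\|_{q|s}$-norm at most $C_Mr^M$, for every $M$. This handles the second term.
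\end{proof}

For the rest of the section $X_0$ is deterministic, and $\omega_t:=1+w_t*\mu_0$.

\begin{corollary}\label{cor:dens}
Let $\tau\ge h$, $0\le s\le T$, $t=s+\tau$ and $q\ge2$. Then, for every $x$,
\[
\|P_\tau\mu_s(x)\|_q\le C\omega_t(x),\qquad \|\nabla\log(1+P_\tau\mu_s)(x)\|_q\le Ch^{-\delta}\big(h^{-\beta/2}+t^{-1/2}\big).
\]
\end{corollary}

\begin{proof}
Let $\tau_n=(2^n\tau)\wedge t$ and $f_n=P_{\tau_n}\mu_{t-\tau_n}$. We stop at the first $n$ with $\tau_n=t$, for which $f_n=P_t\mu_0$. By Lemma \ref{lm:step},
\begin{equation}\label{eq:fn}
\Big\|\frac{\nabla^m(f_n-f_{n+1})(x)}{1+f_{n+1}(x)}\Big\|_{q|t-\tau_{n+1}}\le C\tau_n^{\frac{1-\beta-m}2-\delta}.
\end{equation}
So $\|1+f_n(x)\|_q\le(1+C\tau_n^{\frac{1-\beta}2-\delta})\|1+f_{n+1}(x)\|_q$. The product of these factors is bounded, which proves the first claim. Next,
\[
\nabla\log(1+f_n)-\nabla\log(1+f_{n+1})=\frac{\nabla(f_n-f_{n+1})}{1+f_{n+1}}-\frac{\nabla f_n}{1+f_n}\cdot\frac{f_n-f_{n+1}}{1+f_{n+1}}.
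\]
By \eqref{eq:fn} and \eqref{eq:loggrad}, this has $L^q(\Omega)$-norm at most $C\tau_n^{-\beta/2-\delta}$ at each point. Sum over $n$, and use \eqref{eq:loggrad} for $P_t\mu_0$.
\end{proof}

\subsection{Local equilibrium}

Let $t_n=nh$. Put $\ul t=t_n$ for $t\in[t_{n+1},t_{n+2})$, $n\ge0$, and $\ul t=0$ for $t<h$. Thus $h\le t-\ul t<2h$ for $t\ge h$. Define
\[
\rho_t:=P_{t-\ul t}\,\mu_{\ul t},\qquad J_t(y):=\frac1N\sum_i\alpha_{i,t-\ul t}(y,X_{\ul t})\,p_{t-\ul t}(y-X^i_{\ul t}).
\]
By Proposition \ref{pr:free}(ii), $J_tb_t$ approximates the expected flux due to the drift, given the configuration at time $\ul t$. We show that $J_t$ is close to a function of the density $\rho_t$.

\begin{proposition}\label{pr:LE}
Let $\beta<\gamma\le1/2$. Then, for $0<t\le T$,
\[
\|J_t-G_\lam(\rho_t)\|_{\omega_t,t}\le Ch^{-\delta}\Big(h^{\frac{1-\beta-\gamma}2}+(h/t)^{\frac{1-\gamma}2}\Big).
\]
\end{proposition}

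\begin{proof}
If $t<h$, Lemma \ref{lm:smooth} gives $|J_t|+\sqrt t|\nabla J_t|\le Ct^{-\delta}\omega_t$. The same holds for $G_\lam(\rho_t)$, and the claim follows.

Let $t\ge h$. We use Lemma \ref{lm:poisson} with $x=X_{\ul t}$, $r=t-\ul t$ and $q\ge4\vee(d/\delta)$. Write $J_t-G_\lam(\rho_t)=E_1+E_2$, where
\[
E_1=\frac1N\sum_i(\alpha_{i,r}-\hat\alpha)\,p_r(\cdot-X^i_{\ul t}),\qquad E_2=\rho_t\big(\hat\alpha-F_\lam(\rho_t)\big).
\]
Note that $\omega_t(y)\asymp\omega_t(y')$ for $|y-y'|\le\sqrt h$.

By \eqref{eq:P1} and \eqref{eq:h}, $|E_1|\le Ch^{1-\beta}\rho_t$. The gradients of $\alpha_{i,r}$ and $\hat\alpha$ are at most $Ch^{-1/2-\delta}$. So $\sqrt h|\nabla E_1|\le Ch^{-\delta}(1+\rho_t)$, by \eqref{eq:loggrad}. We interpolate between these two bounds and use Corollary \ref{cor:dens}:
\[
\|E_1\|_{\omega_t,h}\le Ch^{(1-\beta)(1-\gamma)-\delta}\le Ch^{\frac{1-\beta}2-\delta}.
\]

Let $D=\hat\alpha-F_\lam(\rho_t)$. By Proposition \ref{pr:eff}(i), $|\nabla F_\lam(\rho_t)|\le C|\nabla\log(1+\rho_t)|$. Together with \eqref{eq:P2}, $\eps\le\sqrt h$ and Corollary \ref{cor:dens}, this gives
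\[
\|D(y)\|_4+\sqrt h\|\nabla D(y)\|_4\le Ch^{-\delta}\big(h^{\frac{1-\beta}2}+(h/t)^{\frac12}\big).
\]
Also $\|\rho_t(y)\|_4+\sqrt h\|\nabla\rho_t(y)\|_4\le Ch^{-\delta}\omega_t(y)$. Hence $\|E_2\|_{\omega_t,h}\le Ch^{-\delta}(h^{\frac{1-\beta}2}+(h/t)^{\frac12})$. We conclude with \eqref{eq:scale}.
\end{proof}

\section{The limit of the particle system}\label{sc:main}

\subsection{Quantitative convergence}

We return to a general distribution $b$.

\begin{theorem}\label{thm:main}
Let $N\ge1$, $0<\eps\le1$, $\lam=N\eps^d$ and $\ell=\max\{\eps,N^{-1/(d+2-2\beta)}\}$. Let $X$ solve \eqref{eq:IPS} with any initial law. Let $v$ solve \eqref{eq:FP} for an admissible $G$ and a probability measure $\nu$. Then, for every $\delta>0$ and $0<t\le T$,
\begin{equation}\label{eq:main}
\sup_x\E\big|P_{\ell^2}\mu^N_t(x)-v_t(x)\big|\le\mathcal E_t:=Ct^{-\frac{d+1}2}\Big(\ell^{1-2\beta-\delta}+\sd(G,G_\lam)+\E\W(\mu^N_0,\nu)\Big).
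\end{equation}
If the initial law is exchangeable, then moreover, for $k\le N$,
\begin{equation}\label{eq:TV}
\big\|\Law(X^1_t,\dots,X^k_t)-v_t^{\otimes k}\big\|_{TV}\le Ck\ell^{1-2\beta}+\frac{k^2}N+2k\int\min\{v_t(x),\mathcal E_t\}\,dx .
\end{equation}
The constant $C$ does not depend on $N$, $\eps$, $k$, $\nu$ or the initial law.
\end{theorem}

\begin{proof}
In Steps 1--4, $b$ is smooth, $X_0$ is deterministic, $\nu=\mu_0$ and $G=G_\lam$. We use the notation of Section \ref{sc:unif}, and fix $\gamma\in(\beta,1/2]$ with $\gamma-\beta\le\delta$.

\emph{Step 1: an approximate mild equation.} Fix $t$. For $t_n<\ul t$ let
\[
Z_n=P_{t-t_{n+1}}\mu_{t_{n+1}}-P_{t-t_n}\mu_{t_n},
\]
so that $\rho_t=P_t\nu+\sum_nZ_n$. By It\^o's formula,
\[
Z_n(x)=-\frac1N\sum_i\int_{t_n}^{t_{n+1}}\nabla p_{t-s}(x-X^i_s)\cdot\big(dW^i_s+a_i(X_s)b_s(X^i_s)ds\big).
\]
For $s\in[t_n,t_{n+1})$ we have $\ul s=t_n':=(t_n-h)\vee0$. Therefore
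\begin{equation}\label{eq:approx}
\rho_t=P_t\nu-\int_0^{\ul t}P_{t-s}\dv(J_sb_s)ds+M_t-R_t,
\end{equation}
where $M_t=\sum_n(Z_n-\E_{t_n'}Z_n)$ and
\[
R_t(x)=\int_0^{\ul t}\Big(\frac1N\sum_i\E_{\ul s}\big[a_i(X_s)\,b_s(X^i_s)\cdot\nabla p_{t-s}(x-X^i_s)\big]-\big\langle b_s,J_s\nabla p_{t-s}(x-\cdot)\big\rangle\Big)ds .
\]
Both remainders vanish for $t<2h$. So in Steps 2 and 3 we assume $t\ge2h$.

\emph{Step 2: the term $M_t$.} Two of its summands are orthogonal if their indices differ by at least $2$. Let $\tau_n=t-t_{n+1}\ge h$. By Lemma \ref{lm:step} with $r=h$, and Corollary \ref{cor:dens},
\[
\|Z_n(x)\|_2+\sqrt h\|\nabla Z_n(x)\|_2\le C(h/\tau_n)^{\frac12}h^{\frac{1-\beta}2-\delta}\omega_t(x).
\]
Since $\sum_nh/\tau_n\le Ch^{-\delta}$, we obtain $\|M_t\|_{\omega_t,h}\le Ch^{\frac{1-\beta}2-\delta}$. By \eqref{eq:scale},
\[
\|M_t\|_{\omega_t,t}\le Ch^{\frac12-\beta-\delta}.
\]

\emph{Step 3: the term $R_t$.} Let $s<\ul t$ and $\tau=t-s$. Then $\tau\ge h$ and $s-\ul s\le2h\le2\tau$. Apply Proposition \ref{pr:free}(ii) on $[\ul s,s]$, componentwise, with
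\[
\phi=\nabla p_\tau(x-\cdot),\qquad \chi=C\tau^{-1/2}w_\tau(x-\cdot).
\]
It bounds the integrand of $R_t(x)$ by $Ch^{\frac12-\beta-\delta}\tau^{-1/2}\,w_\tau*\mu_{\ul s}(x)$. By \eqref{eq:w} and Corollary \ref{cor:dens},
\[
\|w_\tau*\mu_{\ul s}(x)\|_2\le C\|w_\tau*P_\tau\mu_{\ul s}(x)\|_2\le C\omega_{2\tau+\ul s}(x)\le C\omega_t(x),
\]
since $2\tau+\ul s\asymp t$. For $R_t(x)-R_t(x')$ we take the difference of the two functions $\phi$, and
\[
\chi=C\tau^{-1/2}\big(|x-x'|/\sqrt\tau\big)^\gamma\big(w_\tau(x-\cdot)+w_\tau(x'-\cdot)\big).
\]
As $\tau^{-(1+\gamma)/2}$ is integrable, $\|R_t\|_{\omega_t,t}\le Ch^{\frac12-\beta-\delta}$.

\emph{Step 4: closing the estimate.} Subtract \eqref{eq:mild} from \eqref{eq:approx}:
\[
\rho_t-v_t=-\int_0^{\ul t}P_{t-s}\dv\big((J_s-G(v_s))b_s\big)ds+\int_{\ul t}^tP_{t-s}\dv\big(G(v_s)b_s\big)ds+M_t-R_t .
\]
Let $f(t)=\|\rho_t-v_t\|_{\omega_t,t}$. This function is bounded. Indeed $\rho_t=P_t\nu$ for $t<2h$, and afterwards $\rho_t$ and $\nabla\rho_t$ are bounded by a constant depending on $h$.

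By \eqref{eq:duh}, the second integral has norm at most $C\int_{\ul t}^t\sk(s,t)ds\le Ch^{\frac{1-\beta-\gamma}2}$. In the first integral, write
\[
J_s-G(v_s)=\big(J_s-G(\rho_s)\big)+\big(G(\rho_s)-G(v_s)\big).
\]
By Proposition \ref{pr:LE} and \eqref{eq:intk}, the first part contributes at most $Ch^{-\delta}(h^{\frac{1-\beta-\gamma}2}+h^{\frac{1-\gamma}2})$. The second part is controlled by Theorem \ref{thm:PDE}(ii). Altogether,
\[
f(t)\le Ch^{\frac12-\beta-\delta}+C\int_0^t\sk(s,t)s^{-\delta}f(s)ds .
\]
Lemma \ref{lm:gron} gives $f\le C\ell^{1-2\beta-\delta}$. In particular,
\begin{equation}\label{eq:rho}
\sup_x\|\rho_t(x)-v_t(x)\|_2\le Ct^{-d/2}\ell^{1-2\beta-\delta}.
\end{equation}
Now write
\[
P_h\mu_t-v_t=(P_h\mu_t-P_h\rho_t)+P_h(\rho_t-v_t)+(P_hv_t-v_t).
\]
By Lemma \ref{lm:step} and Corollary \ref{cor:dens}, the first term is at most $Ct^{-d/2}h^{\frac{1-\beta}2-\delta}$ in $L^2(\Omega)$. The second is bounded by \eqref{eq:rho}. For the third we use Theorem \ref{thm:PDE}(i) with an exponent $\gamma'\in(\beta\vee(1-2\beta),1-\beta)$, which gives $Ct^{-d/2}(h/t)^{\gamma'/2}$. This proves \eqref{eq:main} in the present case.

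\emph{Step 5: general data.} Let $b$ still be smooth. Condition on $X_0$, and compare $v$ with the solution for $\mu_0$ and $G_\lam$ by Theorem \ref{thm:PDE}(iii). We obtain \eqref{eq:main}, and also $\sup_x\E|\rho_t(x)-v_t(x)|\le\mathcal E_t$.

If the initial law is exchangeable, then so is the law of $X_{\ul t}$, by uniqueness. Let $\Phi$ be as in Proposition \ref{pr:free}(iii). That proposition, followed by the comparison of sampling with and without replacement, gives
\[
\big|\E\Phi(X_t)-\E\langle\rho_t^{\otimes k},\Phi\rangle\big|\le Ck\ell^{1-2\beta}+k^2/N .
\]
Both $\rho_t$ and $v_t$ are probability densities, so
\[
\E\|\rho_t^{\otimes k}-v_t^{\otimes k}\|_{L^1}\le2k\int\E(v_t-\rho_t)_+\le2k\int\min\{v_t,\mathcal E_t\}.
\]
This proves \eqref{eq:TV}.

For general $b$, apply these estimates to $P_{1/n}b$ and let $n\to\infty$. The laws of the particles converge by Theorem \ref{thm:rMP}, and the solutions of \eqref{eq:FP} by Theorem \ref{thm:PDE}(iii). Since the total variation norm is lower semicontinuous, both estimates pass to the limit.
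\end{proof}

\begin{corollary}\label{cor:iid}
Let the initial law be $\nu^{\otimes N}$, where $\nu$ has finite moments of all orders. Let $v$ solve \eqref{eq:FP} with $G(z)=zF(z)$. Then, with $C$ depending also on $\nu$,
\[
\big\|\Law(X^1_t,\dots,X^k_t)-v_t^{\otimes k}\big\|_{TV}\le Ck\,t^{-\frac{d+1}2}\Big(\eps^{1-2\beta-\delta}+N^{-\frac{1-2\beta}{d+2-2\beta}+\delta}+\frac1{N\eps^d}\Big).
\]
If $G=G_{N\eps^d}$ instead, the last term can be dropped.
\end{corollary}

\begin{proof}
First let $G=G_\lam$. By \cite[Theorem 1]{FG}, $\E\W(\mu^N_0,\nu)\le CN^{-1/(d\vee2)}\log(1+N)\le C\ell$. Since $v_t\le CP_{2t}\nu$, all moments of $v_t$ are bounded. Hence $\int v_t^\delta\le C$, by H\"older's inequality, and $\int\min\{v_t,\mathcal E_t\}\le C\mathcal E_t^{1-\delta}$. Also $2\wedge(k^2/N)\le2kN^{-1/2}\le2k\ell$. Now use \eqref{eq:TV}. To pass to $G_\infty$, use the $L^1$ bound of Theorem \ref{thm:PDE}(iii) and Proposition \ref{pr:eff}(ii).
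\end{proof}

\subsection{Propagation of chaos on path space}

Let $\lam\in[0,\infty]$, and let $v$ solve \eqref{eq:FP} with $G=G_\lam$. By Remark \ref{rm:time}, $F_\lam(v)b\in C([s_0,T];\C^{(-\beta)+})$ for every $s_0>0$.

\begin{definition}
A probability measure on $C([0,T];\R^d)$ solves the McKean SDE with non-linearity $F_\lam$ and initial law $\nu$ if the following hold. Its marginals are $\nu$ and $(v_t)_{t>0}$. For every $s_0\in(0,T)$, its restriction to $[s_0,T]$ solves the rough martingale problem with drift $F_\lam(v)b$.
\end{definition}

For $\lam=\infty$ and an initial density in $\C^{\beta+}$, this is the solution constructed in \cite{IRMK}.

\begin{theorem}\label{thm:path}
Let $\eps_N\to0$ and $\lam_N=N\eps_N^d\to\lam\in[0,\infty]$. If $\lam=0$, assume that $F(K(0)/\lam_N)$ has a limit $F_0$. Suppose that the initial laws are exchangeable and that $\mu^N_0\to\nu$ in probability. Then the McKean SDE with non-linearity $F_\lam$ and initial law $\nu$ has a unique solution $\Q_\lam$, and for every $k$
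\[
\Law(X^1,\dots,X^k)\longrightarrow\Q_\lam^{\otimes k}\qquad\text{weakly on }C([0,T];\R^d)^k.
\]
Equivalently, $\frac1N\sum_i\delta_{X^i}\to\Q_\lam$ in probability.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:rMP} and the continuity of paths. The last assertion is \cite[Proposition 2.2]{Szn}.

Fix $k$. By Theorem \ref{thm:rMP}, we may replace $b$ in the $N$-th system by $b^N=P_{1/n_N}b$, with $n_N\to\infty$ fast enough. The laws are tight, by Proposition \ref{pr:free}(i). By Theorems \ref{thm:main} and \ref{thm:PDE}(iii) and Proposition \ref{pr:eff}(iii), for every $t>0$ and $j\ge1$,
\begin{equation}\label{eq:fixed}
\Law(X^1_t,\dots,X^j_t)\to v_t^{\otimes j}\quad\text{in total variation}.
\end{equation}
In particular $\mu^N_t\to v_t$ in probability.

Fix $s_0>0$. On $[s_0,T]$ let $B=F_\lam(v)b$ and $B^N=P_{1/N}B$. Constants may now depend on $s_0$. Let $s_0\le s<t\le T$, and let $f^N\in C_b^\infty$ be a bounded sequence in $\C^{1+\gamma}$. Let $\psi_r=Q^N_{r,t}f^N$ be the classical solution of
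\[
\partial_r\psi+\tfrac12\Delta\psi+B^N\cdot\nabla\psi=0,\qquad\psi_t=f^N.
\]
Schauder's estimate and the product estimate give
\[
\|\psi_r\|_{\C^{1+\gamma}}\le C+C\int_r^t(r'-r)^{-\frac{1+\gamma+\beta}2}\|\psi_{r'}\|_{\C^{1+\gamma}}dr'.
\]
So $\psi$ is bounded in $\C^{1+\gamma}$, uniformly in $N$. By It\^o's formula,
\begin{equation}\label{eq:ito}
f^N(X^i_t)=\psi_s(X^i_s)+\int_s^t\nabla\psi_r(X^i_r)\cdot dW^i_r+\int_s^ty_rdr,\qquad y_r=a_i(X_r)g_r(X^i_r)-\bar g_r(X^i_r).
\end{equation}
Here $g=\nabla\psi\cdot b^N$ and $\bar g=\nabla\psi\cdot B^N$ are bounded in $\C^{-\beta}$, and $F_\lam(v_r)g_r-\bar g_r\to0$ in $\C^{-\beta}$.

\emph{Claim: $\int_s^ty_rdr\to0$ in every $L^q(\Omega)$.} Let $0<\sigma\le r-s$ and $\phi=p_\sigma(\cdot-X^i_{r-\sigma})$. By Proposition \ref{pr:free}(ii), $|\E_{r-\sigma}y_r|\le C\sigma^{-\frac\beta2-\delta}$ and
\[
\E_{r-\sigma}y_r=\big\langle g_r,\big(\alpha_{i,\sigma}(\cdot,X_{r-\sigma})-F_\lam(v_r)\big)\phi\big\rangle+\big\langle F_\lam(v_r)g_r-\bar g_r,\phi\big\rangle+O(\sigma^{\frac12-\beta-\delta}).
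\]
Let $N\to\infty$ with $\sigma$ fixed. The second bracket tends to zero. By Lemma \ref{lm:poisson}, Proposition \ref{pr:eff}(iii) and \eqref{eq:fixed},
\[
\alpha_{i,\sigma}(\cdot,X_{r-\sigma})\to F_\lam(P_\sigma v_{r-\sigma})\qquad\text{uniformly, in probability}.
\]
These functions and their gradients are bounded by $C_\sigma$, so the convergence also holds in $\C^\gamma$. Moreover \eqref{eq:time}, the bounds on $F_\lam',F_\lam''$ and the H\"older bound on $v_r$ give
\[
\|F_\lam(P_\sigma v_{r-\sigma})-F_\lam(v_r)\|_{1,\sigma}\le C\sigma^{\frac{1-\beta}2}.
\]
Applying \eqref{eq:pair2} for each realisation, we get $\limsup_N\|\E_{r-\sigma}y_r\|_q\le C\sigma^{\frac12-\beta-\delta}$.

Now let $s\le a<r$. For $\sigma\le r-a$ we have $\|\E_ay_r\|_q\le\|\E_{r-\sigma}y_r\|_q$. Letting $\sigma\to0$ shows that $\|\E_ay_r\|_q\to0$ as $N\to\infty$. Since also $|\E_ay_r|\le C(r-a)^{-\frac\beta2-\delta}$, dominated convergence in Lemma \ref{lm:sew} proves the claim.

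Take sequences $f^N_1,\dots,f^N_k$ as above, and multiply the identities \eqref{eq:ito} for $i\le k$. The stochastic integrals have bounded brackets and zero covariations. Therefore
\[
\E_s\prod_{i\le k}f^N_i(X^i_t)-\prod_{i\le k}Q^N_{s,t}f_i^N(X^i_s)\longrightarrow0\qquad\text{in }L^1(\Omega).
\]
Let $s_0<s_1<\dots<s_n\le T$ and $f_{ij}\in C_b^\infty$. As $\C^{1+\gamma}$ is an algebra, we can apply this repeatedly, from $s_n$ down to $s_0$. At time $s_0$ we use \eqref{eq:fixed}. We obtain
\[
\E\prod_{i\le k}\prod_{j=0}^nf_{ij}(X^i_{s_j})-\prod_{i\le k}\E\prod_{j=0}^nf_{ij}(\bar X^N_{s_j})\longrightarrow0,
\]
where $\bar X^N$ is the diffusion with drift $B^N$ and law $v_{s_0}$ at time $s_0$. By Theorem \ref{thm:rMP}, $\bar X^N$ converges in law to the solution of the rough martingale problem with drift $B$. Since $s_0$ is arbitrary, under any limit point the $k$ paths are independent, and each solves the McKean SDE.
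\end{proof}

\subsection{Sharpness}

\begin{corollary}\label{cor:iff}
Let $F$ be non-constant and $\eps_N\to0$. The following are equivalent.
\begin{enumerate}
\item For every $b$ and $\nu$, with initial law $\nu^{\otimes N}$, the law of $X^1$ converges to the solution of \eqref{eq:MK}.
\item $N\eps_N^d\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item 2 implies item 1 by Theorem \ref{thm:path}. If item 2 fails, that theorem applies along a subsequence with some $\lam<\infty$. By Proposition \ref{pr:eff}(iv), $D:=G_\lam-G_\infty$ is not identically zero.

Take $b=(1,0,\dots,0)$ and $\nu=\delta_0$. If item 1 held, the same $v$ would solve \eqref{eq:FP} for $G_\lam$ and for $G_\infty$. Then $\partial_{x_1}D(v_t)=0$ for $t>0$. Since $v_t$ vanishes at infinity, $D(v_t)\equiv0$. By \eqref{eq:close}, $v_t(0)\to\infty$ as $t\to0$, so $v$ takes every positive value. Hence $D\equiv0$, a contradiction.
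\end{proof}

The last result shows that the power of $\eps$ in \eqref{eq:main} cannot exceed $1-2\beta$. Its proof is in Appendix \ref{app:C}.

\begin{proposition}\label{pr:opt}
Let $d=T=1$, $K=\nu=p_1$, and let the initial law be $\nu^{\otimes N}$. Let $F$ satisfy Assumption \ref{ass:F}, with $F(z)=z$ on $[0,1]$. There are $c>0$ and smooth media $b^\eps$, with $\sup_\eps\|b^\eps\|<\infty$, such that for all small $\eps$
\[
\liminf_{N\to\infty}\ \sup_x\E\big|P_{\ell^2}\mu^N_1(x)-v_1(x)\big|\ge c\,\eps^{1-2\beta}.
\]
Here $v$ solves \eqref{eq:FP} with $b=b^\eps$ and $G=G_\infty$.
\end{proposition}

\appendix
\section*{Appendices}

\section{Proofs of the inequalities of Section \ref{sc:setting}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lm:pair}]
The space $\C^{-\beta}$ is the dual of $B^\beta_{1,1}$, and the latter is described by differences; see \cite[Sections 2.5.12 and 2.11.2]{Tri}. Thus
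\begin{equation}\label{eq:dual}
|\langle g,\phi\rangle|\le C\Big(\|\phi\|_{L^1}+\int\|\phi(\cdot+z)-\phi\|_{L^1}\frac{dz}{|z|^{d+\beta}}\Big).
\end{equation}
For $a>\beta$ we have $\int(1\wedge|z|/\sqrt r)^a|z|^{-d-\beta}dz=Cr^{-\beta/2}$. The choice $a=1$ gives \eqref{eq:pair1}.

Next, $\|f\phi\|_{\omega\chi,r}\le3\|f\|_{\omega,r}\|\phi\|_{\chi,r}$. To see this, label the two points so that $\omega(y)\le\omega(x)$, and write
\[
(f\phi)(x)-(f\phi)(y)=\big(f(x)-f(y)\big)\phi(x)+f(y)\big(\phi(x)-\phi(y)\big).
\]
The only mixed product of weights that appears is $\omega(y)\chi(x)$, which is at most $\omega(x)\chi(x)$. Now \eqref{eq:dual}, Minkowski's inequality and the choice $a=\gamma$ give \eqref{eq:pair2}.

Finally, let $\tau=t-s$. Then $P_\tau\dv(fg)(x)=\langle g,f\nabla p_\tau(x-\cdot)\rangle$. Apply \eqref{eq:pair2} with $r=s\wedge\tau$ and with the two functions in \eqref{eq:kernel}, for $m=1$. We take $\chi_x$ Gaussian for the family $P_{\kappa t}\fm$, and polynomial otherwise. In each case $\int\omega_s\chi_x\le C\omega_t(x)$. This gives \eqref{eq:duh0}, and \eqref{eq:duh} follows from \eqref{eq:scale}.
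\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:gron}]
Use $e^{-\Lambda(t-s)}\le\Lambda^{-\delta}(t-s)^{-\delta}$. For small $\delta$ the singularities at $s=0$ and $s=t$ are integrable, and scaling gives
\[
t^a\int_0^t\sk(s,t)s^{-a-\delta}e^{-\Lambda(t-s)}ds\le C\Lambda^{-\delta}t^{\frac{1-\beta}2-2\delta}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{pr:eff}}\label{app:B}

We write $S_z$ and $H_z$ for $S_f$ and $H_f$ when $f\equiv z$.

(i) By \eqref{eq:pert}, $F_\lam'(z)=\int H_z$, so \eqref{eq:H} gives the bound for $m=1$. Now apply \eqref{eq:pert} to $F(\cdot+u(y))-F$, whose second derivative is at most $Lu(y)$. This gives
\[
F''_\lam(z)=\lam^2\iint\E\big[F(S_z+u(y)+u(y'))-F(S_z+u(y))-F(S_z+u(y'))+F(S_z)\big]dy\,dy'.
\]
Hence $|F_\lam''|\le L$. By the bivariate Mecke formula and Lemma \ref{lm:diff}, $z^2|F_\lam''(z)|\le\E\sum_{j\ne k}|D_{jk}|\le C$.

(ii) By (i) we may assume $\lam\ge1$. We have $F_\lam'(z)=\E F'(S_z+\theta u(\zeta))$, where $\theta$ is uniform on $[0,1]$, $\zeta$ has density $K$, and all variables are independent. Both $Y=S_z$ and $Y=S_z+\theta u(\zeta)$ satisfy
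\[
|\E Y-z|\le C/\lam,\qquad \E(Y-z)^2\le C(1+z)/\lam.
\]
For $\varphi\in\{F,F'\}$ we have $|\varphi'(z)|\le L/(1+z)$ and
\[
|\varphi(y)-\varphi(z)-\varphi'(z)(y-z)|\le C\frac{(y-z)^2}{(1+z)^2}.
\]
Indeed, use Taylor's formula if $|y-z|\le(1+z)/2$, and the boundedness of $\varphi$ otherwise. It follows that $|F_\lam-F|+|F_\lam'-F'|\le C/(\lam(1+z))$. Hence $|G_\lam'-G_\infty'|\le C/\lam$.

(iii) We have
\[
\E e^{-\sigma(S_z-u(0))}=e^{-z\Psi_\lam(\sigma)},\qquad \Psi_\lam(\sigma)=\lam\int\big(1-e^{-\sigma K/\lam}\big).
\]
By dominated convergence, $\Psi_\lam(\sigma)$ is continuous in $\lam\in(0,\infty]$, with $\Psi_\infty(\sigma)=\sigma$. This gives $F_{\lam_n}\to F_\lam$ pointwise when $\lam>0$. When $\lam=0$, we use
\[
|F_{\lam_n}(z)-F(K(0)/\lam_n)|\le C\,\E\sum_{y\in\Pi}1\wedge\frac{K(y)}{\lam_n}=Cz\int\lam_n\wedge K\longrightarrow0.
\]
By (i), pointwise convergence implies locally uniform convergence of the functions and of their first derivatives. Since the $G'_{\lam_n}$ are uniformly bounded, $\sd(G_{\lam_n},G_\lam)\to0$.

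(iv) The function $F_0$ is constant, so let $0<\lam<\infty$ and suppose that $F_\lam=F$. Let $\Sigma^n$ be independent subordinators with Laplace exponent $\Psi_\lam$. Consider the Markov chain $Y_{n+1}=u(0)+\Sigma^n_{Y_n}$. Then $F(Y_n)$ is a martingale. Run two copies from $z<z'$ with the same subordinators. Their difference $D_n\ge0$ satisfies
\[
\E e^{-\sigma D_{n+1}}=\E e^{-\Psi_\lam(\sigma)D_n}.
\]
The function $\Psi_\lam$ is continuous and $0<\Psi_\lam(\sigma)<\sigma$ for $\sigma>0$. So its iterates tend to zero, and $D_n\to0$ in probability. Since $F$ is bounded and Lipschitz,
\[
F(z')-F(z)=\E[F(Y_n+D_n)-F(Y_n)]\to0.
\]
Thus $F$ is constant.\qed

\section{Proof of Proposition \ref{pr:opt}}\label{app:C}

Let $\vartheta=x/\eps+t/(2\eps^2)$ and $b^\eps(t,x)=\eps^{-\beta}t\cos\vartheta$. Then $\|b^\eps\|_{C_T\C^{-a}}\le C\eps^{a-\beta}$ for $a>0$. Put $U_0(t)=p_{1+t}$ and $\mathcal If(t)=\int_0^t\partial_xP_{t-s}f_sds$. The operator $\mathcal I$ is bounded for the supremum norm, in which all errors below are measured.

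Let $Q$ be either the convolution with $K_\eps$ or the identity. Put $c_Q=e^{-1/2}$ in the first case and $c_Q=1$ in the second. Consider the equation
\begin{equation}\label{eq:quad}
U=U_0+\mathcal B(U,U),\qquad \mathcal B(f,g):=-\mathcal I(b^\eps f\,Qg).
\end{equation}
Choose $a\in(\beta,1/2)$ with $3(a-\beta)>1-2\beta$. By Schauder's estimate and the product estimate, $\mathcal B$ has norm $O(\eps^{a-\beta})$ on $C_T\C^{1/2}$. For small $\eps$, the contraction principle gives a solution of \eqref{eq:quad} with
\[
U=U_0+U_1+\mathcal B(U_1,U_0)+\mathcal B(U_0,U_1)+o(\eps^{1-2\beta}),\qquad U_1=\mathcal B(U_0,U_0).
\]
It solves a linear Fokker--Planck equation with bounded drift, so $U\ge0$. Also $U\le1$ for small $\eps$, hence $QU=F(QU)$. If $Q$ is the identity, then $U=v$. If $Q=K_\eps*$, we denote the solution by $U^\eps$. It gives the marginals of a McKean--Vlasov SDE with bounded Lipschitz coefficients. By the classical coupling argument \cite[Chapter I]{Szn}, $\mu^N_t\to U^\eps(t)$ in probability as $N\to\infty$ with $\eps$ fixed.

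Let $f$ be smooth with bounded derivatives, and $f(0,\cdot)=0$. For $n=1,2$ we claim that
\begin{equation}\label{eq:osc}
\mathcal I(fe^{in\vartheta})=\eps\,\frac{2i}{n+i}\,fe^{in\vartheta}+O(\eps^2).
\end{equation}
Indeed,
\[
(\partial_t-\tfrac12\partial_x^2)(ge^{in\vartheta})=e^{in\vartheta}\Big(\frac{n^2+in}{2\eps^2}g-\frac{in}\eps\partial_xg+(\partial_t-\tfrac12\partial_x^2)g\Big).
\]
Take $g=\eps g_1+\eps^2g_2+\eps^3g_3$ with $g_1=2if/(n+i)$. We can choose $g_2$ and $g_3$ successively so that the right-hand side equals $\partial_x(fe^{in\vartheta})+O(\eps^2)$. Since $g(0,\cdot)=O(\eps^2)$, the maximum principle gives \eqref{eq:osc}.

We have $QU_0=U_0+O(\eps^2)$ and $Q(fe^{i\vartheta})=c_Qfe^{i\vartheta}+O(\eps)$. So \eqref{eq:osc} with $n=1$ yields
\[
U_1=-\eps^{1-\beta}tU_0^2(\cos\vartheta-\sin\vartheta)+O(\eps^{2-\beta}),\qquad QU_1=c_QU_1+O(\eps^{2-\beta}).
\]
Since $2\cos\vartheta(\cos\vartheta-\sin\vartheta)=1+\cos2\vartheta-\sin2\vartheta$, the case $n=2$ gives
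\[
U=U_0+\frac{1+c_Q}2\,\eps^{1-2\beta}\,\mathcal I(t^2U_0^3)+o(\eps^{1-2\beta}).
\]
For large $N$ we have $\ell=\eps$. The operator $P_{\eps^2}$ changes the two smooth terms above by $O(\eps^2)$ only. Hence
\[
P_{\eps^2}U^\eps(1)-v_1=\frac{e^{-1/2}-1}2\,\eps^{1-2\beta}\,\mathcal I(t^2U_0^3)(1)+o(\eps^{1-2\beta}).
\]
The function $\mathcal I(t^2U_0^3)(1)$ is the derivative of a positive integrable function, so it does not vanish identically. The proposition follows.\qed

\end{document}
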